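# The p-adic representation theorem without boundedness, and a p-adic Schmüdgen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volkweis Leite and Prestel represented a ring with a $p$-divisibility by continuous $\mathbb Q_p$-valued functions, assuming that the divisibility is archimedean and that its seminorm is power multiplicative. We show that the second hypothesis is automatic, and that in the complete case the representation recovers the whole divisibility. We then treat divisibilities that are not archimedean. We prove a local–global principle for arbitrary rings and arbitrary pairs of elements, and we characterize the rings of almost everywhere defined continuous functions. Finally, we prove a $p$-adic analogue of Schmüdgen's theorem. The four main theorems hold over every non-archimedean local field.

## 1. Introduction

### 1.1 Setting

Let $K$ be a non-archimedean local field of any characteristic, with normalized valuation $v_K$, valuation ring $O$, uniformizer $\pi$ and residue field $\mathbb F_q$. Fix a subring $\mathfrak o\subseteq O$ containing $\pi$ such that $\mathfrak o/\pi\mathfrak o\to O/\pi O$ is bijective, and let $k$ be its fraction field. The main examples are $\mathfrak o=O$ and the *classical case* $(K,\pi,\mathfrak o)=(\mathbb Q_p,p,\mathbb Z)$.

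Throughout, $A$ is a commutative unital $k$-algebra, possibly zero. Put
$$\wp(t)=t^q-t,\qquad \gamma(t)=\frac{\wp(t)}{\pi(\wp(t)^2-1)},$$
$$D(a,b)=\pi\big((a^qb-ab^q)^2-b^{2q+2}\big),\qquad N(a,b)=(a^qb-ab^q)\,b^{q+1}.$$
The function $\gamma$ is Kochen's operator. The forms $D,N$ are homogeneous of degree $2q+2$, and $N/D=\gamma(a/b)$.

A **Kochen divisibility** on $A$ is a binary relation $\mid$ with the following properties.

- (D1) It is reflexive and transitive.
- (D2) If $a\mid b$ and $a\mid c$, then $a\mid b-c$.
- (D3) If $a\mid b$, then $ac\mid bc$.
- (D4) $1\mid\mu$ for all $\mu\in\mathfrak o$.
- (D5) $D(a,b)\mid N(a,b)$ for all $a,b\in A$.

In the classical case, the *$p$-divisibilities* of [LP] are the Kochen divisibilities that also satisfy $0\nmid1$ and $pa\mid a\Rightarrow0\mid a$. We do not need these two axioms.

The set $B=\{b\in A:1\mid b\}$ is an $\mathfrak o$-subalgebra, the *ring of integers*. We call $\mid$ **archimedean** if $A=B[1/\pi]$. In that case $\|a\|=\inf\{q^{-m}:m\in\mathbb Z,\ \pi^m\mid a\}$ is a seminorm.

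A **$\pi$-valuation** $v$ on $A$ is the pullback of a valuation along a homomorphism from $A$ to a field, where the valuation ring contains $\mathfrak o$, has maximal ideal generated by $\pi$, and has residue field $\mathbb F_q$. We write $v(\pi)=1$, so $\mathbb Z$ is a convex subgroup of the value group. We call $v$ *archimedean* if each $v(a)$ is bounded below by an integer. Put
$$\operatorname{Sp}(A)=\{\pi\text{-valuations }v:\ a\mid b\Rightarrow v(a)\le v(b)\},$$
$$X=\{\chi\in\operatorname{Hom}_{k\text{-alg}}(A,K):\ v_K\circ\chi\in\operatorname{Sp}(A)\}.$$
Give $X$ the topology of pointwise convergence, and write $\hat a(\chi)=\chi(a)$. For $K$-valued functions, $f\mid^*g$ means that $v_K(f)\le v_K(g)$ at every point.

### 1.2 Previous results

Consider an archimedean $p$-divisibility in the classical case. By [LP, Theorem 3.5 and §4], $X$ is its maximal $p$-adic valuation spectrum. Assume in addition
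$$p\mid a^2\ \Longrightarrow\ p\mid a.\tag{P}$$
The Representation Theorem of Volkweis Leite and Prestel [LP, Theorem 4.5] says that $a\mapsto\hat a$ then preserves the seminorm and has dense image in $C(X,\mathbb Q_p)$. They show that (P) is equivalent to power multiplicativity of the seminorm, and also to a local–global principle for the single relation $p\mid a$ [LP, Main Lemma 4.4]. Their characterization of the rings $C(X,\mathbb Q_p)$ [LP, Theorem 4.6] follows. I know of no later strengthening of these theorems. For the older Banach algebra characterizations, see for example [Mu].

For a *field*, the intersection of the $p$-valuation rings is described by the theorems of Kochen and Roquette; see [Ko] and [PR, §6]. This underlies the Nullstellensätze and integrality certificates of Jarden–Roquette [JR] and Aschenbrenner–Srhir [AS], whose coefficients lie in a fraction field. For other classes of valued fields, see [CLR], [HY] and [CU].

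More is known over the reals. The Krivine–Stengle Positivstellensatz holds in every commutative ring (see [PD]). Schmüdgen's theorem removes its denominators on compact sets [Sm], [BW]. Schötz [Sz] characterized the partially ordered rings of almost everywhere defined real functions, with no boundedness assumption. We prove counterparts of all three for Kochen divisibilities.

### 1.3 New results

We use three further rules, which are assumed only where stated.

- **(U)** If $a\mid b$, then $a+\pi b\mid a$.
- **(W)** If $c\mid b$ and $ca\mid cb$, then $a\mid b$.
- **(L)** If $a+\pi^nc\mid b$ for infinitely many $n\ge0$, then $a\mid b$.

They express the strict ultrametric inequality, a weak cancellation law, and passage to a limit. In Theorems A–D, $\mid$ is a Kochen divisibility on $A$.

**Theorem A (bounded representation).** *Suppose that $\mid$ is archimedean.*

1. *The space $X$ is compact and zero-dimensional. The map $A\to C(X,K)$, $a\mapsto\hat a$, has dense image, and $\|\hat a\|_\infty=\|a\|$.*
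2. *We have $\hat a\mid^*\hat b$ if and only if $b\in aB+\pi^nB$ for all $n\ge0$.*
3. *If (U) holds and $\hat a$ has no zero, then $\hat a\mid^*\hat b$ if and only if $a\mid b$.*
4. *If $\|\cdot\|$ is a complete norm, then $(A,\mid)\cong(C(X,K),\mid^*)$. Moreover, $\mid$ consists exactly of the pairs $(cD(a,b),cN(a,b))$ with $a,b,c\in A$.*

Thus (P) can be deleted from [LP, Theorem 4.5], the three conditions of [LP, Main Lemma 4.4] always hold, and the condition $\|a^2\|=\|a\|^2$ can be deleted from [LP, Theorem 4.6]. The divisibility in that characterization is unique.

Call $\mid$ **saturated** if $a\mid b$ holds whenever $v(a)\le v(b)$ for all $v\in\operatorname{Sp}(A)$. The next two theorems have no archimedean hypothesis.

**Theorem B (local–global principle).**

1. *For $a,b\in A$, we have $v(a)\le v(b)$ for all $v\in\operatorname{Sp}(A)$ if and only if there are $c,d,e\in A$ and $n\ge1$ with*
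$$ae=b(c+\pi d),\qquad c\mid b^n,\quad c\mid d,\quad c\mid e.\tag{1}$$
2. *The relation $\mid$ is saturated if and only if it satisfies (U) and (W).*

For fields, part 1 is the Kochen–Roquette theorem. Here $A$ may have zero divisors and nilpotents, and the certificate lies in $A$ itself.

For a topological space $Z$, let $C_{\rm ae}(Z,K)$ be the ring of continuous $K$-valued functions on dense open subsets of $Z$, where two functions are identified if they agree on a dense open set. Write $f\mid^*g$ if $v_K(f)\le v_K(g)$ on a dense open set. By continuity, the inequality then holds on every common domain.

**Theorem C (unbounded representation).** *The following are equivalent.*

1. *There are a topological space $Z$ and a $k$-algebra homomorphism $\phi:A\to C_{\rm ae}(Z,K)$ such that $a\mid b\iff\phi(a)\mid^*\phi(b)$.*
2. *The relation $\mid$ satisfies (U), (W) and (L).*

*In that case $\ker\phi=\{a:0\mid a\}$, and $Z$ can be chosen compact Hausdorff and zero-dimensional.*

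**Theorem D (Schmüdgen's theorem for divisibilities).** *Suppose that $A$ is a finitely generated $k$-algebra and that (U) holds. Then $\mid$ is archimedean if and only if every $v\in\operatorname{Sp}(A)$ is archimedean.*

In §8 we deduce certificates for polynomial valuation inequalities over $p$-adic fields, including certificates without denominators on compact sets. We also give examples showing that hypotheses cannot be omitted.

The main new tool is Lemma 3: a power of every Kochen denominator $\wp(x)^2-1$ divides a nonzero constant.

## 2. Preliminaries

We use freely that $a\mid b$ and $c\mid d$ imply $ac\mid bd$, that $a\mid\beta a$ for $\beta\in B$, and that $\pi^n\mid a$ means $a\in\pi^nB$. Axiom (D5) with second argument $1$ gives
$$\wp(x)^2-1\ \mid\ \pi(\wp(x)^2-1)\ \mid\ \wp(x).\tag{2}$$
We also need the identity
$$\gamma(\pi y)=\frac{z}{1-\pi^2z^2},\qquad\text{where } z=y-\pi^{q-1}y^q.\tag{3}$$

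For a $\pi$-valuation $v$, the relation $v(a)\le v(b)$ is a Kochen divisibility satisfying (U) and (W). Only (D5) needs comment. It is trivial if $v(b)=\infty$. Otherwise put $t=a/b$. Then $v(\wp(t))\ne0$, and so $v(\gamma(t))=|v(\wp(t))|-1\ge0$.

If $S\subseteq A$ is multiplicative, define a relation on $S^{-1}A$ by
$$a/s\mid b/s\iff ta\mid tb\text{ for some }t\in S.$$
This is well defined by (D3). It is a Kochen divisibility, since $D$ and $N$ are homogeneous of the same degree. It inherits (U).

Induction on $n$ gives the following standard fact.

> **(F)** A homomorphism of $\pi$-torsion-free $\mathfrak o$-modules that is bijective modulo $\pi$ is bijective modulo every $\pi^n$.

In particular, $\mathfrak o/\pi^n\mathfrak o=O/\pi^nO$.

Let $Y$ be the set of prime ideals of $B$ containing $\pi$. The next lemma combines (2) with Stone duality for rings satisfying $x^q=x$ (compare [MM]).

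**Lemma 1.** *The set $Y$ is a compact Hausdorff zero-dimensional space in which the sets $\{\mathfrak m:s\notin\mathfrak m\}$, $s\in B$, are clopen. For $\mathfrak m\in Y$, the maximal ideal of $B_{\mathfrak m}$ is $\pi B_{\mathfrak m}$, and $B_{\mathfrak m}/\pi^nB_{\mathfrak m}=O/\pi^nO$ for all $n$. The resulting maps $B_{\mathfrak m}\to O$ define a homomorphism $B\to C(Y,O)$, $b\mapsto\hat b$, which is bijective modulo every $\pi^n$.*

*Proof.* For $b\in B$, (2) gives $\pi\mid\pi(\wp(b)^2-1)\mid b^q-b$. So the $\mathbb F_q$-algebra $\bar B=B/\pi B$ satisfies $x^q=x$. It is therefore reduced, and each of its quotient domains is $\mathbb F_q$.

Thus $Y=\operatorname{Hom}_{\mathbb F_q\text{-alg}}(\bar B,\mathbb F_q)$ is a closed subset of $\mathbb F_q^{\bar B}$, and $\bar B\to C(Y,\mathbb F_q)$ is injective. It is surjective because $1-(b-\lambda)^{q-1}$ is the indicator function of $\{b=\lambda\}$, and these sets generate the Boolean algebra of clopen sets.

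A local ring satisfying $x(1-x^{q-1})=0$ is a field. Hence $B_{\mathfrak m}/\pi B_{\mathfrak m}=\mathbb F_q$. Applying (F) to $\mathfrak o\to B_{\mathfrak m}$ gives the assertions about $B_{\mathfrak m}$.

For $\mu\in\mathfrak o$, we have $\hat b(\mathfrak m)\in\mu+\pi^nO$ if and only if $s(b-\mu)\in\pi^nB$ for some $s\in B\setminus\mathfrak m$. This is an open condition on $\mathfrak m$, so $\hat b$ is continuous. Finally, apply (F) to $B\to C(Y,O)$. ∎

## 3. Proof of Theorem A

**Lemma 2.** *Let $Z$ be any topological space, and let $f\mid^*g$ in $C(Z,K)$. Then $f=cD(a,b)$ and $g=cN(a,b)$ for some $a,b,c\in C(Z,K)$. Hence every Kochen divisibility on $C(Z,K)$ contains $\mid^*$.*

*Proof.* By (3), $\gamma(\pi y)=y+\pi h(y)$, where $h$ is a quotient of polynomials over $O$ with denominator congruent to $1$ modulo $\pi$. So $h:O\to O$ is $1$-Lipschitz. By the contraction principle, $y\mapsto\gamma(\pi y)$ is an isometric bijection of $O$. Let $\sigma$ be its inverse.

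On $\{f\ne0\}$ define the continuous functions
$$t=\pi\sigma(g/f),\qquad b=\pi^{\lfloor v_K(f)/(2q+3)\rfloor},\qquad a=tb,\qquad c=f/D(a,b).$$
Here $v_K(D(a,b))=(2q+2)v_K(b)+1$. So $v_K(a)\ge v_K(b)$ and $v_K(c)\ge v_K(b)-1$. Thus $a,b,c$ tend to $0$ with $f$, and they extend continuously by zero to $Z$.

On $\{f\ne0\}$ we have $cN(a,b)=f\gamma(t)=g$. On $\{f=0\}$ we have $g=0$. The last assertion follows from (D3) and (D5). ∎

*Proof of Theorem A.* **Part 1.** Since $A=B[1/\pi]$, the map of Lemma 1 extends to a $k$-algebra homomorphism $A\to C(Y,K)$. Surjectivity modulo all $\pi^n$ shows that its image is dense. Injectivity modulo all $\pi^n$ gives
$$a\in B\iff\hat a\in C(Y,O).\tag{4}$$
So the seminorm is preserved. It remains to identify $Y$ with $X$.

Suppose that $a\mid b$ but $v_K(\hat a(\mathfrak m))>v_K(\hat b(\mathfrak m))$ for some $\mathfrak m\in Y$. After scaling $a$ and $b$ by a power of $\pi$, we may assume $v_K(\hat b(\mathfrak m))=-1$. Then $\mathfrak m$ lies in the clopen set $V=\hat a^{-1}(O)$. Choose $n\ge1$ with $\pi^na\in B$, and $\beta\in B$ with $\hat\beta\equiv1_V\pmod{\pi^n}$. By (4), $1\mid\beta a\mid\beta b$. But $\widehat{\beta b}$ has valuation $-1$ at $\mathfrak m$, a contradiction. So evaluation at each $\mathfrak m\in Y$ belongs to $X$.

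Conversely, each $\chi\in X$ maps $B$ into $O$. Put $\mathfrak m=B\cap\chi^{-1}(\pi O)$. Then $\chi$ induces an $\mathfrak o$-algebra map $B_{\mathfrak m}\to O$. Since $B_{\mathfrak m}=\mathfrak o+\pi^nB_{\mathfrak m}$ for all $n$, this is the map of Lemma 1. So $Y\to X$ is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism.

**Part 2.** If $b\in aB+\pi^nB$ for all $n$, then $v_K(\hat b)\ge\min(v_K(\hat a),n)$ for all $n$, so $\hat a\mid^*\hat b$.

Conversely, let $\hat a\mid^*\hat b$ and fix $n$. Define $f\in C(X,O)$ to be $\hat b/\hat a$ on the clopen set $\{v_K(\hat a)<n\}$, and $0$ elsewhere. Then $\hat b-f\hat a\in\pi^nC(X,O)$. Choose $\beta\in B$ with $(\hat\beta-f)\hat a\in\pi^nC(X,O)$. By (4), $b-\beta a\in\pi^nB$.

**Part 3.** Let $\hat a\mid^*\hat b$. By compactness, $\hat a\mid^*\pi^m$ for some $m\ge0$. Part 2 gives $\beta a=\pi^m(1+\pi\delta)$ with $\beta,\delta\in B$. By (U), $a\mid\beta a\mid\pi^m$. Since $b\in aB+\pi^mB$, we get $a\mid b$. The converse holds by the definition of $X$.

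**Part 4.** By part 1, $a\mapsto\hat a$ is bijective. It carries $\mid$ to a Kochen divisibility contained in $\mid^*$. Now apply Lemma 2. ∎

## 4. Kochen denominators and valuations

From now on $\mid$ need not be archimedean.

**Lemma 3.** *Let $x\in A$ and $h=\wp(x)^2-1$. Then $h^m\mid\mu$ for some $m\ge1$ and some nonzero $\mu\in\mathfrak o$.*

*Proof.* Squaring (2) gives
$$h^2\mid h+1.\tag{5}$$
Work in $A'=A[1/h]$, and let
$$H=\{y\in A':\ 1\mid\mu y\text{ for some nonzero }\mu\in\mathfrak o\}.$$
This is a $k$-subalgebra. If $y\in H$ and $y\mid z$, then $z\in H$.

Put $t=1/h$ and $t'=-1-t$. Then $t+t'=-1$, and $tt'=-(h+1)/h^2\in H$ by (5). So $H$ contains every symmetric polynomial in $t,t'$ with coefficients in $k$. For each $\lambda\in k$ it therefore contains
$$(\wp(\lambda t)^2-1)(\wp(\lambda t')^2-1).$$
By (2), this element divides
$$P(\lambda)=\wp(\lambda t)\,(\wp(\lambda t')^2-1),$$
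so $P(\lambda)\in H$.

Now $P$ is a polynomial in $\lambda$ with coefficients in $A'$, and its linear coefficient is $t$. Since $k$ is infinite, Lagrange interpolation writes every coefficient as a $k$-linear combination of values of $P$. Hence $t\in H$. In $A$, this means that
$$h^{n+1}\mid\mu h^n$$
for some $n\ge0$ and some nonzero $\mu\in\mathfrak o$.

So $h^{n+1}$ divides both $\mu h^{n+1}$ and $\mu h^n$. By (5), $\mu h^{j+2}\mid\mu h^{j+1}+\mu h^j$ for $j\ge0$. Thus, if $h^{n+1}$ divides $\mu h^{j+2}$ and $\mu h^{j+1}$, it also divides $\mu h^j$. Descending induction gives $h^{n+1}\mid\mu$. ∎

Say that $A$ has **bounded inversion** if every $c$ with $c\mid1$ is a unit. For any $A$, put
$$S=\{c\in A:c\mid1\},\qquad\tilde A=S^{-1}A.$$
Then $\tilde A$ has bounded inversion: if $a/s\mid1$, then $ta\mid ts\mid1$ for some $t\in S$, so $ta\in S$. The integers of $\tilde A$ are the fractions $e/c$ with $c\mid1$ and $c\mid e$. An analogous localization is used for ordered rings in [Sz].

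For $\mathfrak m\in Y$, write $A_{\mathfrak m}=(B\setminus\mathfrak m)^{-1}A$. It contains $B_{\mathfrak m}$.

**Proposition 4.** *Suppose that $A$ has bounded inversion. For each $\mathfrak m\in Y$ there is $v_{\mathfrak m}\in\operatorname{Sp}(A)$ such that, for $x\in A$,*
$$v_{\mathfrak m}(x)\ge0\iff x\in B_{\mathfrak m},\qquad v_{\mathfrak m}(x)\le0\iff1\in xB_{\mathfrak m}.$$

*Proof.* By Lemma 3, $\wp(x)^2-1$ is a unit for every $x\in A$. So $\gamma(x)$ is defined, and it lies in $B$ by (2).

*Step 1: $B_{\mathfrak m}$ is integrally closed in $A_{\mathfrak m}$.* This step adapts Roquette's argument for the Kochen ring of a field; see [PR, §6].

Let $y\in A_{\mathfrak m}$ be integral over $B_{\mathfrak m}$. After multiplying by a unit of $B_{\mathfrak m}$, we may assume that $y$ comes from $A$. The ring $T=B_{\mathfrak m}[y]$ is a finite $B_{\mathfrak m}$-module, so $\pi$ lies in its Jacobson radical. By (3), $y\equiv\gamma(\pi y)\pmod{\pi T}$. Hence $T=B_{\mathfrak m}+\pi T$, and Nakayama's lemma gives $T=B_{\mathfrak m}$.

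*Step 2: every $x\in A_{\mathfrak m}\setminus B_{\mathfrak m}$ is a unit of $A_{\mathfrak m}$ with $x^{-1}\in B_{\mathfrak m}$.* Again we may assume that $x$ comes from $A$. Put $w=\wp(x)$ and $t=(w^2-1)^{-1}$. Then $t^2+t=(\pi\gamma(x))^2$, so $t\in B_{\mathfrak m}$ by Step 1.

If $t$ were a unit of $B_{\mathfrak m}$, then $(x^q-x)^2\in B_{\mathfrak m}$, and Step 1 would give $x\in B_{\mathfrak m}$. So $t$ is a non-unit, and $1+t=w^2t$ is a unit of $B_{\mathfrak m}$. It follows that $w$ and its factor $x$ are units of $A_{\mathfrak m}$, and
$$w^{-1}=\pi\gamma(x)/(1+t)\in B_{\mathfrak m}.$$
The element $y=x^{-1}$ satisfies $y^q=w^{-1}(1-y^{q-1})$. By Step 1, $y\in B_{\mathfrak m}$.

*Step 3: the valuation.* The set $I=\{x\in A_{\mathfrak m}:xA_{\mathfrak m}\subseteq B_{\mathfrak m}\}$ is an ideal of $A_{\mathfrak m}$ contained in $\pi B_{\mathfrak m}$, so it is proper. By Step 2 it contains every non-unit of $A_{\mathfrak m}$. Hence $A_{\mathfrak m}/I$ is a field.

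By Step 2 and Lemma 1, $B_{\mathfrak m}/I$ is a valuation ring of this field, with maximal ideal generated by $\pi$ and residue field $\mathbb F_q$. The resulting $\pi$-valuation $v_{\mathfrak m}$ satisfies both displayed equivalences.

Finally, suppose that $a\mid b$ but $v_{\mathfrak m}(a)>v_{\mathfrak m}(b)$. Then $b$ is a unit of $A_{\mathfrak m}$, and $a/(\pi b)\in B_{\mathfrak m}$. Write $(\pi b)^{-1}=y/s$ with $y\in A$ and $s\in B\setminus\mathfrak m$. For some $s'\in B\setminus\mathfrak m$ we have $1\mid s'ya\mid s'yb$. So $1/\pi=yb/s\in B_{\mathfrak m}$, a contradiction. Thus $v_{\mathfrak m}\in\operatorname{Sp}(A)$. ∎

**Lemma 5.** *Suppose that $A$ has bounded inversion, and let $x\in A$.*

1. *If $v_{\mathfrak m}(x)\le0$ for all $\mathfrak m\in Y$, then $x\varepsilon=1+\pi\delta$ for some $\varepsilon,\delta\in B$.*
2. *If $v_{\mathfrak m}(x)\ge0$ for all $\mathfrak m\in Y$ and (U) holds, then $1\mid x$.*

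*Proof.* An ideal $J$ of $B$ contained in no $\mathfrak m\in Y$ satisfies $J+\pi B=B$, so it contains an element $1+\pi\delta$ with $\delta\in B$.

In case 1, Proposition 4 shows that this applies to $J=B\cap xB$. In case 2, it applies to $J=\{s\in B:sx\in B\}$. Then $1\mid(1+\pi\delta)x\mid x$ by (U). ∎

## 5. Proof of Theorem B

**Part 1.** Suppose that (1) holds, and let $v\in\operatorname{Sp}(A)$. We may assume $v(b)<\infty$. Then $v(c)<\infty$ and $v(c+\pi d)=v(c)\le v(e)$. The identity in (1) gives $v(a)\le v(b)$.

Conversely, suppose that $v(a)\le v(b)$ for all $v\in\operatorname{Sp}(A)$. Put $A_1=A[1/b]$. Every element of $\operatorname{Sp}(\tilde A_1)$ pulls back to $\operatorname{Sp}(A)$, so its value on $a/b$ is at most $0$. By Lemma 5(1),
$$a\varepsilon=b(1+\pi\delta)$$
for some integers $\varepsilon,\delta$ of $\tilde A_1$.

Write $\varepsilon=e_1/c_1$ and $\delta=d_1/c_1$, where $c_1$ divides $1$, $d_1$ and $e_1$ in $A_1$. After multiplying $c_1,d_1,e_1$ by a suitable divisor of $1$, the identity $ae_1=b(c_1+\pi d_1)$ holds in $A_1$. Clearing denominators with a sufficiently high power $b^n$ gives (1) in $A$.

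**Part 2.** Rules (U) and (W) hold for each $\pi$-valuation, and therefore for every saturated relation.

Conversely, assume (U), (W) and (1). We must show $a\mid b$. By (U),
$$ca\mid ea=(c+\pi d)b\mid cb.$$
Multiply by $b^{n-1}$. Since $c\mid b^n$, rule (W) gives $ab^{n-1}\mid b^n$.

Let $r\ge1$ be least with $ab^{r-1}\mid b^r$. Suppose that $r\ge2$, and put $m=r-1$. Since $2m\ge r$, we have
$$b^m\cdot ab^{m-1}\mid b^m\cdot b^m.$$
Rule (W) with cancelled factor $b^m$ gives $ab^{m-1}\mid b^m$, contrary to minimality. So $r=1$ and $a\mid b$. ∎

## 6. Proof of Theorem C

Assume statement 1. Each of (U), (W) and (L) can be checked pointwise on a common domain of $\phi(a),\phi(b),\phi(c)$. For (L), this domain does not depend on $n$, and we let $n\to\infty$. The description of $\ker\phi$ is immediate.

Now assume (U), (W) and (L). By Theorem B, $\mid$ is saturated. Every $v\in\operatorname{Sp}(A)$ is finite on $S$, so it extends to $\tilde A$. It follows that $a/s\mid b/s$ in $\tilde A$ if and only if $a\mid b$ in $A$. Hence the relation on $\tilde A$ is saturated, satisfies (L), and pulls back to the given one. We may therefore assume that $A$ has bounded inversion. We take $Z=Y$.

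For every $\pi$-valuation, $1$ is not divisible by $2$ in the value group. So
$$v(x^2+\pi y^2)=\min\big(2v(x),\,1+2v(y)\big).\tag{6}$$
In particular $1+\pi y^2\mid1$ for all $y\in A$, by saturation.

**Claim.** *Let $a,b,c\in A$ with $c\mid1$. Suppose that*
$$v_{\mathfrak m}(b)\ge\min\big(v_{\mathfrak m}(a),\,n+v_{\mathfrak m}(c)\big)\quad\text{for all }\mathfrak m\in Y,\ n\ge0.\tag{7}$$
*Then $a\mid b$.*

To prove this, put $f_n=a^2+\pi^{2n+1}c^2$. By (6) and saturation, $f_n\mid\pi^{2n+1}$, so $f_n$ is a unit. By (6), and (7) with $n+1$ in place of $n$, we have $v_{\mathfrak m}(b^2/f_n)\ge0$ for all $\mathfrak m$. Lemma 5(2) gives $f_n\mid b^2$ for every $n$. Now (L) gives $a^2\mid b^2$, and saturation gives $a\mid b$. This proves the Claim.

*The functions.* For $a\in A$ put
$$Y_a=\{\mathfrak m\in Y:a\in B_{\mathfrak m}[1/\pi]\}.$$
For $\mathfrak m\notin Y_a$, the value $v_{\mathfrak m}(a)$ is smaller than every integer. For $\mathfrak m\in Y_a$, let $\phi(a)(\mathfrak m)$ be the image of $a$ under the map $B_{\mathfrak m}[1/\pi]\to K$ from Lemma 1. This image has valuation $v_{\mathfrak m}(a)$ if $v_{\mathfrak m}(a)\in\mathbb Z$, and it is zero if $v_{\mathfrak m}(a)$ exceeds every integer.

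If $\mathfrak m\in Y_a$, then $\pi^nsa=b\in B$ for some $n$ and some $s\in B\setminus\mathfrak m$. On the neighbourhood $\{\mathfrak m':s\notin\mathfrak m'\}$ we have $\phi(a)=\hat b/(\pi^n\hat s)$. So $Y_a$ is open and $\phi(a)$ is continuous on it.

*The domains are dense.* Let $V$ be a clopen set disjoint from $Y_a$. By Lemma 1, choose $e\in B$ with $\hat e\equiv1_V\pmod\pi$. Put $c=1+\pi a^2$. Outside $V$ we have $v_{\mathfrak m}(e)\ge1$. On $V$ we have $v_{\mathfrak m}(e)=0>n+v_{\mathfrak m}(c)$ for every $n$. The Claim, applied to $(\pi,e,c)$, gives $\pi\mid e$. So $V$ is empty.

Thus $\phi:A\to C_{\rm ae}(Y,K)$ is a $k$-algebra homomorphism. Since $v_{\mathfrak m}\in\operatorname{Sp}(A)$, the relation $a\mid b$ implies $\phi(a)\mid^*\phi(b)$.

*The converse.* Suppose that $\phi(a)\mid^*\phi(b)$, and put $c=1+\pi b^2$. We verify (7).

- If $v_{\mathfrak m}(b)$ is smaller than every integer, then $n+v_{\mathfrak m}(c)=n+1+2v_{\mathfrak m}(b)<v_{\mathfrak m}(b)$.
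- If $v_{\mathfrak m}(b)$ exceeds every integer, then $n+v_{\mathfrak m}(c)=n<v_{\mathfrak m}(b)$.
- If $v_{\mathfrak m}(b)\in\mathbb Z$, then $v_{\mathfrak m}(a)\le v_{\mathfrak m}(b)$. This is clear for $\mathfrak m\notin Y_a$, and it follows from $\phi(a)\mid^*\phi(b)$ for $\mathfrak m\in Y_a$.

The Claim gives $a\mid b$. ∎

## 7. Proof of Theorem D

If $\mid$ is archimedean, then clearly so is every $v\in\operatorname{Sp}(A)$. For the converse we follow the outline of Wörmann's proof in the real case [BW]: first obtain a bound with a denominator, then remove the denominator. The removal requires a different argument here.

*Step 1: a single denominator.* Let $A=k[x_1,\dots,x_r]$. Apply Proposition 4 to $\tilde A$, and let $\tilde Y$ be the corresponding compact space. Each $v_{\mathfrak m}$ is archimedean on $A$. So, for each $i$, the increasing open sets $\{\mathfrak m:v_{\mathfrak m}(\pi^nx_i)\ge0\}$ cover $\tilde Y$.

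By compactness, after multiplying the generators by a power of $\pi$ we may assume $v_{\mathfrak m}(x_i)\ge0$ for all $i$ and $\mathfrak m$. Lemma 5(2) gives $c_i\mid c_ix_i$ in $A$ for some $c_i\mid1$. With $c=c_1\cdots c_r$ we obtain
$$c\mid1,\qquad c\mid cx_i\quad(1\le i\le r).$$

Define $a\mid'b$ to mean $ca\mid cb$. This is a Kochen divisibility that contains $\mid$ and satisfies (U). Its ring of integers $B'$ contains $\mathfrak o[x_1,\dots,x_r]$.

If $\mu\in\mathfrak o\setminus\pi\mathfrak o$, then $\mu\mu'\in1+\pi\mathfrak o$ for some $\mu'\in\mathfrak o$. By (U), $\mu\mid\mu\mu'\mid1$, so $\mu^{-1}\in B'$. Hence $k\subseteq B'[1/\pi]$, and $\mid'$ is archimedean.

*Step 2: removing the denominator.* Choose $m\ge0$ with $\pi^mc\in B'$. Since $c\mid'1$, Theorem A(2) for $\mid'$ gives
$$1=cy+\pi z\qquad\text{with }y\in B',\ z\in\pi^mB'.$$
By (U) for $\mid'$, we have $cy=1-\pi z\mid'1$. Therefore
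$$y\ \mid'\ \pi^mcy\ \mid'\ \pi^m\ \mid'\ z.$$
This says that $cy\mid cz$. Since $c\mid1$, it follows that $cy\mid z$ for the *original* relation. By (D2), (D4) and (U),
$$cy\mid cy+\pi z=1\qquad\text{and}\qquad1=cy+\pi z\mid cy.$$
Consequently $a\mid'b$ implies $a\mid cya\mid cyb\mid b$. So the two relations coincide, and $\mid$ is archimedean. ∎

## 8. Polynomial inequalities and examples

Let $K$ be a finite extension of $\mathbb Q_p$, let $\mathfrak o=O$, and let $A=K[x_1,\dots,x_r]$. Given $f_i,g_i\in A$ for $1\le i\le s$, put
$$Z=\{z\in K^r:\ v_K(f_i(z))\le v_K(g_i(z))\text{ for all }i\}.$$
Equations are included by taking $f_i=0$, and no smoothness is assumed.

Write $a\mid_1b$ if this relation can be derived from the relations $f_i\mid g_i$ by finitely many applications of (D1)–(D5). Write $a\mid_2b$ if rule (U) is also allowed. Neither system has a cancellation rule.

**Corollary E.** *Let $a,b\in A$.*

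1. *We have $v_K(a)\le v_K(b)$ on $Z$ if and only if a certificate (1) exists for $\mid_1$.*
2. *If $Z$ is compact and $a$ has no zero on $Z$, then $v_K(a)\le v_K(b)$ on $Z$ if and only if $a\mid_2b$.*

*Proof.* For both relations, $\operatorname{Sp}(A)$ consists of the $\pi$-valuations with $v(f_i)\le v(g_i)$ for all $i$, and $X=Z$.

We use the following transfer principle. Let $F$ be a valued field extension of $K$ with the same prime element and residue field. Then every finite system of weak and strict valuation inequalities between polynomials over $K$ that has a solution in $F$ has one in $K$. This follows by passing to a $p$-adic closure of $F$ and using model completeness of $p$-adically closed fields of fixed $p$-rank [PR, Theorem 5.1].

Hence an inequality $v(a)\le v(b)$ holds on $Z$ if and only if it holds on $\operatorname{Sp}(A)$. Part 1 now follows from Theorem B.

If $Z$ is compact, the coordinates are bounded on $Z$, and therefore on $\operatorname{Sp}(A)$. By Theorem D, $\mid_2$ is archimedean. Part 2 follows from Theorem A(3). ∎

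In the following examples $K$ is any non-archimedean local field and $\mathfrak o=O$. For $K=\mathbb Q_p$ they are $p$-divisibilities in the sense of [LP].

**Example 1: (U) is needed in Theorems B(2) and D.** On $K[x]$, let $a\mid b$ mean that $v_K(a)\le v_K(b)$ on $O$ and $\deg b\le\deg a$. Axiom (D5) holds for the degree because $\gamma$ has no pole in $K\cup\{\infty\}$. The relation is defined by a family of valuations, so it satisfies (W).

Since $1+\pi x^2\mid x^2$, formula (6) shows that $v(x)\ge0$ for all $v\in\operatorname{Sp}(A)$. So all these $v$ are archimedean. Yet $1\nmid\pi^nx$ for every $n$, so $\mid$ is neither saturated nor archimedean.

**Example 2: (U) is needed in Theorem A(3).** On $K[x]$, let $a\mid b$ mean that $v_K(a)\le v_K(b)$ on $O$ and that $a(-1/\pi)=0$ implies $b(-1/\pi)=0$. This is an archimedean Kochen divisibility with $X=O$, and its seminorm is a norm. The function $1+\pi x$ takes unit values on $X$, but $1+\pi x\nmid1$. So without completeness the representation need not recover the divisibility.

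**Example 3: (W) is needed in Theorem B(2), and zeros must be excluded in Theorem A(3).** Let $A=K[\epsilon]/(\epsilon^2)$ and $B=O+K\epsilon$, and let $a\mid b$ mean $b\in aB$. Axiom (D5) holds because $\gamma(A)\subseteq B$ and because $N(a,b)=0$ when $b$ is not a unit. This relation is archimedean and satisfies (U). Every valuation has $v(\epsilon)=\infty$, but $0\nmid\epsilon$.
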